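\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{ques}{Question}
\newtheorem{rem}[thm]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\so}{\operatorname{so}}
\newcommand{\bb}{\mathfrak b}
\setlist[enumerate]{leftmargin=*,label={\upshape(\arabic*)},parsep=0pt,topsep=5pt}

\begin{document}
\title[Spaces $X$ such that $F_n(X)$ is Fr\'echet-Urysohn or sequential]
{Characterization of the spaces $X$ such that $F_n(X)$ is Fr\'echet-Urysohn or sequential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a Tychonoff space $X$, let $F_n(X)$ be the set of words of reduced length at most $n$ in the free topological group $F(X)$. Yamada, and independently Liu and Lin, proved that for metrizable $X$ the space $F_4(X)$ is Fr\'echet-Urysohn exactly when the set $X'$ of non-isolated points is compact. We remove metrizability. For every Tychonoff space $X$, $F_4(X)$ is Fr\'echet-Urysohn if and only if $F_2(X)\times F_2(X)$ is, and there is a similar criterion for every $n$. For paracompact $X$, the condition for $n=4$ says that $X'$ is compact and $X^4$ is Fr\'echet-Urysohn. For metrizable $X$ we also determine, for every $n$, when $F_n(X)$ is sequential, and we compute its sequential order. For $n=6,7$ the answer involves the bounding number $\bb$. This settles two questions of Lin, Lin and Liu.
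\end{abstract}
\maketitle

\section{Introduction}

Let $F(X)$ denote the Markov free topological group on a Tychonoff space $X$, and let $e$ be its unit. For $g\in F(X)$ we write $\ell(g)$ for the length of the reduced form of $g$, and $\supp g$ for the set of points of $X$ occurring in that form. Put $F_n(X)=\{g:\ell(g)\le n\}$ and $\widetilde X=X\oplus\{e\}\oplus X^{-1}$. Multiplication gives a continuous surjection $i_n:\widetilde X^n\to F_n(X)$. The set of non-isolated points of $X$ is denoted by $X'$.

A space is \emph{Fr\'echet-Urysohn} if the closure of each subset consists of the limits of sequences from that subset. It is \emph{sequential} if every sequentially closed subset is closed. It is a \emph{$k_R$-space} if every real function that is continuous on all compact subsets is continuous. These properties are related by
\[
\text{Fr\'echet-Urysohn}\ \Rightarrow\ \text{sequential}\ \Rightarrow\ k\text{-space}\ \Rightarrow\ k_R\text{-space}.
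\]
For metrizable $X$, the first property of $F_n(X)$ has been characterized for all $n$. The last case, $n=4$, was settled by Yamada \cite{Y18} and by Liu and Lin \cite{LL}.

\begin{thm}[\cite{Y98,Y02,Y18,LL}]\label{old1}
Let $X$ be metrizable.
\begin{enumerate}
\item $F_2(X)$ is Fr\'echet-Urysohn.
\item For $n=3,4$, $F_n(X)$ is Fr\'echet-Urysohn if and only if $X'$ is compact.
\item For $n\ge5$, $F_n(X)$ is Fr\'echet-Urysohn if and only if $X$ is compact or discrete.
\end{enumerate}
\end{thm}

The following is known about the weaker properties.

\begin{thm}[\cite{AOP,Y05}; {\cite[Theorems 3.6, 3.9, 3.13]{LLL}}]\label{old2}
Let $X$ be metrizable.
\begin{enumerate}
\item $F_3(X)$ is a $k$-space if and only if it is a $k_R$-space, if and only if $X$ is locally compact or $X'$ is compact.
\item $F(X)$ is a $k$-space if and only if $F_8(X)$ is a $k_R$-space, if and only if $X$ is discrete, or locally compact and separable.
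\item If $F_4(X)$ is a $k_R$-space, then $X'$ is separable.
\end{enumerate}
\end{thm}

For the lengths between $3$ and $8$, Lin, Lin and Liu asked the following.

\begin{ques}[{\cite[Questions 4.1 and 3.7]{LLL}}]\label{q}
Let $X$ be metrizable, let $n\in\{4,5,6,7\}$, and suppose that $F_n(X)$ is a $k_R$-space.
(a) Is $F_n(X)$ a $k$-space? (b) Is $F_8(X)$ a $k_R$-space?
\end{ques}

For $n=4$, Theorem \ref{old1}(2) already gives a negative answer to (b).

We extend Theorem \ref{old1} in two directions. First, Theorem \ref{FU} characterizes the Fr\'echet-Urysohn property of $F_n(X)$ for every Tychonoff space $X$ and every $n$. In particular, $F_4(X)$ is Fr\'echet-Urysohn if and only if $F_2(X)^2$ is. When $X'$ is compact, this happens if and only if $X^4$ is Fr\'echet-Urysohn (Corollary \ref{mu}). Thus metrizability in the theorem of \cite{Y18,LL} can be replaced by a hypothesis that is also necessary.

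Second, for metrizable $X$ and every $n$, Theorem \ref{seq} says exactly when $F_n(X)$ is sequential, a $k$-space, or a $k_R$-space. It answers Question \ref{q}(a) positively and Question \ref{q}(b) negatively for all four values of $n$. Theorem \ref{order} gives the sequential order of $F_n(X)$. If $X'$ is compact and $X$ is neither compact nor discrete, this order is $\lceil n/4\rceil$, which accounts for the threshold $4$ in Theorem \ref{old1}. The space $F_4(X)$ over a locally compact $X$ is also studied in \cite{Y16} and in its sequel, which is cited in \cite{Y18} and which we have not seen. We therefore claim no priority for the case $n=4$ of Theorem \ref{seq}.

All spaces are Tychonoff, $X$ is nonempty, and $\N=\{1,2,\dots\}$. A subset of $X$ is \emph{bounded} if every continuous real function on $X$ is bounded on it. The cardinal $\bb$ is the least size of a subset of $\N^{\N}$ that is unbounded with respect to eventual domination. It is regular and uncountable. For other terminology see \cite{AT,E}.

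\section{Neighborhoods of the unit element and convergence of words}

We use the following standard results; see \cite{AOP} and \cite[Chapter 7]{AT}.

\begin{fact}\label{std}
\begin{enumerate}
\item Each $F_n(X)$ is closed in $F(X)$, $F_1(X)=\widetilde X$, and multiplication embeds $X^n$ in $F_n(X)$.
\item Every compact set $L\subseteq F(X)$ lies in some $F_n(X)$, and $\bigcup_{g\in L}\supp g$ is bounded in $X$.
\item If $X$ is a $k_\omega$-space, then so is $F(X)$.
\end{enumerate}
\end{fact}

If $X$ is metrizable, then by (2) every compact subset of $F(X)$ lies in $i_n(\widetilde K^n)$ for some $n$ and some compact $K\subseteq X$, and so is metrizable. In this case a subspace of a finite power of $F(X)$ is sequential as soon as it is a $k$-space.

A \emph{word} is an expression $x_1^{\eps_1}\cdots x_l^{\eps_l}$ with $x_i\in X$ and $\eps_i=\pm1$, not necessarily reduced. A \emph{pattern} consists of signs $\eps_1,\dots,\eps_l$ and a family of disjoint two-element subsets of $\{1,\dots,l\}$, called \emph{pairs}, subject to the following condition. For each pair $\{i<j\}$ we have $\eps_i=-\eps_j$, and every position strictly between $i$ and $j$ belongs to a pair lying strictly between $i$ and $j$. Positions that belong to no pair are \emph{free}.

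For a continuous pseudometric $\rho$ on $X$, let $W(\rho)$ be the set of all $g\in F(X)$ whose reduced form $x_1^{\eps_1}\cdots x_l^{\eps_l}$ admits a pattern, without free positions, such that $\rho(x_i,x_j)<1$ for every pair $\{i,j\}$. The next fact goes back to Graev's extension of pseudometrics.

\begin{fact}[\cite{Y98}; see {\cite[\S2]{Y18}}]\label{W}
$W(\rho)$ is a neighborhood of $e$ in $F(X)$.
\end{fact}

Call two nets in $X$ \emph{parallel}, and write $a_\alpha\sim b_\alpha$, if $\rho(a_\alpha,b_\alpha)\to0$ for every continuous pseudometric $\rho$ on $X$.

\begin{lem}\label{par}
\begin{enumerate}
\item For $\eps=\pm1$, $a_\alpha\sim b_\alpha$ if and only if $a_\alpha^{\eps}b_\alpha^{-\eps}\to e$.
\item If $a_\alpha\sim b_\alpha$ and $a_\alpha\ne b_\alpha$ for all $\alpha$, then both nets are eventually in each open set $Z\supseteq X'$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The left and right uniformities of $F(X)$ are generated by continuous pseudometrics, which gives one implication. The other follows from Fact \ref{W}.

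(2) The pseudometric equal to $0$ on $Z\times Z$ and on the diagonal, and to $1$ elsewhere, is continuous.
\end{proof}

A net of words $x_{\alpha,1}^{\eps_1}\cdots x_{\alpha,l}^{\eps_l}$ \emph{follows} a pattern with signs $\eps_1,\dots,\eps_l$ \emph{towards} $g\in F(X)$ if two conditions hold. First, $x_{\alpha,i}\sim x_{\alpha,j}$ for every pair $\{i,j\}$. Second, the letters in the free positions, read from left to right, converge in $\widetilde X$ to the letters of the reduced form of $g$.

\begin{lem}\label{pat}
If a net of words $w_\alpha$ of length at most $n$ converges to $g$, then some subnet follows a pattern towards $g$.
\end{lem}

\begin{proof}
We may assume that the net of words is universal, and that their length and signs are constant. Write $g$ in reduced form. Say that a pattern \emph{works for $\rho$ at $\alpha$} if the paired letters of $w_\alpha$ are at $\rho$-distance less than $1$, and the free letters correspond in order to the letters of $g$, with the same signs and at $\rho$-distance less than $1$.

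Let $\rho$ be a continuous pseudometric for which distinct points of $\supp g$ are at distance at least $1$. Eventually $g^{-1}w_\alpha\in W(\rho)$. Reinsert the cancelled letters two at a time, declaring them paired. Then the unreduced word $g^{-1}w_\alpha$ has a pattern without free positions in which paired letters are at distance less than $1$. No two letters of $g^{-1}$ are paired. Otherwise two adjacent ones would be paired, and they would cancel by the choice of $\rho$. Hence each letter of $g^{-1}$ is paired with a letter of $w_\alpha$, in reverse order. The remaining pairs form a pattern for $w_\alpha$ that works for $\rho$ at $\alpha$.

There are finitely many patterns, so by universality one of them works for $\rho$ eventually. Every continuous pseudometric is dominated by a $\rho$ as above, so this conclusion holds for all of them. Some pattern must then work eventually for every $\rho$: otherwise choose a pseudometric witnessing the failure of each pattern, and consider their sum. The net follows this pattern towards $g$.
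\end{proof}

In particular, $\{w\in F_n(X):P\cap\supp w\neq\emptyset\}$ is open in $F_n(X)$ for every open $P\subseteq X$. The lemma has a partial converse.

\begin{lem}\label{conv}
Suppose that the net $w_\alpha=x_{\alpha,1}^{\eps_1}\cdots x_{\alpha,l}^{\eps_l}$ follows a pattern towards $g$, and that $\{x_{\alpha,i}\}_\alpha$ is bounded for every pair $\{i,j\}$ with $j>i+1$. Then $w_\alpha\to g$.
\end{lem}

\begin{proof}
Let $\{a_\alpha\}$ be bounded in $X$ and let $u_\alpha\to e$. A bounded set is totally bounded in every continuous pseudometric. So for each symmetric neighborhood $U$ of $e$ there is a finite set $S\subseteq F(X)$ with $\{a_\alpha^\eps\}\subseteq US$. Eventually $su_\alpha s^{-1}\in U$ for all $s\in S$, and then $a_\alpha^{\eps}u_\alpha a_\alpha^{-\eps}\in U^3$. Thus $a_\alpha^{\eps}u_\alpha a_\alpha^{-\eps}\to e$. If also $a_\alpha\sim b_\alpha$, then
\[
a_\alpha^{\eps}u_\alpha b_\alpha^{-\eps}=(a_\alpha^{\eps}u_\alpha a_\alpha^{-\eps})(a_\alpha^{\eps}b_\alpha^{-\eps})\to e .
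\]
By Lemma \ref{par}(1) and induction on $j-i$, the subword from position $i$ to position $j$ tends to $e$ for every pair $\{i<j\}$. The lemma follows.
\end{proof}

Finer neighborhoods come from the semidirect product construction of Pestov and Yamada \cite{PY}, which is also the main tool of \cite{Y18}. We need it with an arbitrary target group. Let $X=Z\oplus D$ with $D$ discrete. Then $F(Z)$ is a retract, and hence a closed topological subgroup, of $F(X)$. Let $N$ be the kernel of the homomorphism $F(X)\to F(D)$ that kills $Z$ and fixes $D$. It is an open subgroup containing $F(Z)$.

\begin{lem}\label{theta}
Let $G$ be a topological group and let $f_t:Z\to G$, $t\in F(D)$, be continuous maps. There is a continuous homomorphism $\theta:N\to G$ with $\theta(tzt^{-1})=f_t(z)$ for all $z\in Z$ and $t\in F(D)$.
\end{lem}

\begin{proof}
The discrete group $F(D)$ acts on the Tychonoff power $G^{F(D)}$ by $(s\varphi)(t)=\varphi(ts)$. Map $X$ into the topological group $G^{F(D)}\rtimes F(D)$ by $z\mapsto((f_t(z))_t,e)$ for $z\in Z$ and $d\mapsto(1,d)$ for $d\in D$. This map is continuous, so it extends to a continuous homomorphism on $F(X)$. The extension maps $N$ into $G^{F(D)}$. Compose it with evaluation at $e$.
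\end{proof}

\begin{cor}\label{box}
Let $V$ be a neighborhood in $F(Z)$ of a point $g\in F(Z)$. For each $t\in F(D)\setminus\{e\}$, let $U_t$ be a neighborhood of $e$ in $F(Z)$. Then $g$ has a neighborhood $O$ in $F(X)$ such that $O\cap F(Z)\subseteq V$ and, for $p,v,q\in F(Z)$ and $t\in F(D)\setminus\{e\}$,
\[
ptvt^{-1}q\in O\quad\Longrightarrow\quad pq\in V\text{ and }v\in U_t .
\]
\end{cor}

\begin{proof}
Apply Lemma \ref{theta} to $G=F(Z)^{F(D)}$ with the box topology, where $f_t$ is the inclusion of $Z$ in the $t$-th factor. The $e$-th coordinate of $\theta(ptvt^{-1}q)$ is $pq$, and its $t$-th coordinate is $v$. Take $O=\theta^{-1}\bigl(V\times\prod_{t\ne e}U_t\bigr)$.
\end{proof}

\section{Results}

\subsection*{The Fr\'echet-Urysohn property}
In this part $X$ is an arbitrary Tychonoff space. Put
\[
\Pi_{2k}(X)=F_2(X)^k,\qquad \Pi_{2k+1}(X)=F_2(X)^k\times X .
\]
We also use a condition that refers only to $X$.

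\begin{itemize}[leftmargin=3em]
\item[$(C_n)$] Let $m,k\ge 0$ with $m+2k\le n$, let $z\in X^m$, and let $E\subseteq X^m\times(X^2)^k$. If $E$ contains a net $\bigl(x_\alpha,(a_{\alpha,1},b_{\alpha,1}),\dots,(a_{\alpha,k},b_{\alpha,k})\bigr)$ with $x_\alpha\to z$ and $a_{\alpha,j}\sim b_{\alpha,j}$ for all $j$, then $E$ contains a sequence with the same properties.
\end{itemize}

\begin{lem}\label{Cn}
$\Pi_n(X)$ is Fr\'echet-Urysohn if and only if $(C_n)$ holds.
\end{lem}

\begin{proof}
A net has the properties in $(C_n)$ exactly when $(x_\alpha,a_{\alpha,1}b_{\alpha,1}^{-1},\dots,a_{\alpha,k}b_{\alpha,k}^{-1})$ converges to $(z,e,\dots,e)$ in $X^m\times F_2(X)^k$. This space embeds in $\Pi_n(X)$, because $X^2$ embeds in $F_2(X)$. This proves necessity.

Conversely, take a convergent net in a set $A\subseteq\Pi_n(X)$. By Lemma \ref{pat} we may assume that each coordinate follows a pattern of length at most $2$ towards its limit. Apply $(C_n)$ to the free letters and the pairs of all coordinates together. We obtain a sequence in $A$ whose coordinates follow the same patterns towards the same limits. It converges by Lemma \ref{conv}.
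\end{proof}

\begin{lem}\label{bdd}
\begin{enumerate}
\item If $(C_3)$ holds, then $X'$ is bounded in $X$.
\item If $F_5(X)$ is Fr\'echet-Urysohn, then $X$ is pseudocompact or discrete.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $X$ is not discrete. In both cases $X$ is Fr\'echet-Urysohn, so there is a sequence $x_k\to x$ with all $x_k\ne x$. Suppose that $f$ is a continuous real function and $|f(d_k)|>k$ for all $k$. No infinite subset of $\{d_k\}$ is bounded.

(1) Suppose that all $d_k$ lie in $X'$. The set $\{(x_k,(d_k,y)):k\in\N,\ y\ne d_k\}$ contains a net as in $(C_3)$ with $z=x$. Hence it contains such a sequence $(x_{k_i},(d_{k_i},y_i))$. Then $k_i\to\infty$ and $e\neq d_{k_i}y_i^{-1}\to e$, contrary to Fact \ref{std}(2).

(2) The set $A$ of the reduced words $x_kd_kx_mx^{-1}d_k^{-1}$, $k,m\in\N$, has every $x_k$ in its closure. So some sequence in $A$ converges to $x$. By Fact \ref{std}(2), $k$ is constant along a subsequence. But for fixed $k$ these words, together with $x_k$, form a compact set that misses $x$.
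\end{proof}

We now prove the first main theorem. The treatment of the nested words of length $4$ adapts Cases 2-2 and 2-3 of the proof in \cite{Y18}.

\begin{thm}\label{FU}
Let $X$ be a Tychonoff space.
\begin{enumerate}
\item For $n\le4$, $F_n(X)$ is Fr\'echet-Urysohn if and only if $\Pi_n(X)$ is. In particular, $F_4(X)$ is Fr\'echet-Urysohn if and only if $F_2(X)\times F_2(X)$ is.
\item For $n\ge5$, $F_n(X)$ is Fr\'echet-Urysohn if and only if $\Pi_n(X)$ is Fr\'echet-Urysohn and $X$ is pseudocompact or discrete.
\end{enumerate}
\end{thm}

\begin{proof}
If $X$ is discrete, all the spaces involved are discrete. So assume that $X'\ne\emptyset$.

\medskip\noindent
\emph{Necessity.} Let $F_n(X)$ be Fr\'echet-Urysohn. If $n\ge5$, then $X$ is pseudocompact by Lemma \ref{bdd}(2). We verify $(C_n)$. Let $m,k,z,E$ be as in that condition, and put $g=z_1\cdots z_m$. If $k\le1$ or $X$ is pseudocompact, assign to a tuple in $E$ the word
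\[
x_1\cdots x_m\,a_1\cdots a_k\,b_k^{-1}\cdots b_1^{-1}.
\]
Otherwise $n=4$, $m=0$ and $k=2$, and we assign the word $a_1b_1^{-1}b_2^{-1}a_2$. In either case the signs admit exactly one pattern with $m$ free positions, all of them positive. This pattern pairs $a_j$ with $b_j$ for each $j$.

By Lemma \ref{conv}, the words assigned to the given net converge to $g$. Hence there is a sequence in $E$ whose words converge to $g$. By Lemma \ref{pat}, every subsequence of it has a subnet following a pattern towards $g$, and this can only be the pattern just described. So the whole sequence follows that pattern towards $g$. This proves $(C_n)$.

\medskip\noindent
\emph{Sufficiency.} Assume $(C_n)$, and assume that $X$ is pseudocompact if $n\ge5$. Let $A\subseteq F_n(X)$ and $g\in\overline A$. By Lemma \ref{pat} there is a net of reduced words $w_\alpha\in A$ that converges to $g$ and follows a pattern towards $g$. By $(C_n)$, some sequence in $A$ follows the same pattern towards $g$. If $X$ is pseudocompact, or if every pair consists of adjacent positions, this sequence converges to $g$ by Lemma \ref{conv}.

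There remains the case in which $n=4$, $g=e$ and
\[
w_\alpha=a_\alpha^{\eps}b_\alpha^{\delta}c_\alpha^{-\delta}d_\alpha^{-\eps},\qquad
a_\alpha\sim d_\alpha,\quad b_\alpha\sim c_\alpha,\quad b_\alpha\ne c_\alpha .
\]
By Lemma \ref{conv}, it suffices to find a sequence $a_i^{\eps}b_i^{\delta}c_i^{-\delta}d_i^{-\eps}$ in $A$ with $a_i\sim d_i$, $b_i\sim c_i$ and $\{a_i\}$ bounded.

\medskip\noindent
\emph{Case} 1. \emph{$a_\alpha\ne d_\alpha$ for cofinally many $\alpha$.}

Apply $(C_4)$ to the words $a^{\eps}b^{\delta}c^{-\delta}d^{-\eps}\in A$ with $a\ne d$. The resulting sequence satisfies $e\ne a_id_i^{-1}\to e$. So $\{a_i\}$ is bounded by Fact \ref{std}(2).

\medskip\noindent
\emph{Case} 2. \emph{Eventually $a_\alpha=d_\alpha$.}

Put $H=\{(a,b,c)\in X^3:a^{\eps}b^{\delta}c^{-\delta}a^{-\eps}\in A\}$.

\medskip\noindent
\emph{Case} 2-1. \emph{For every continuous pseudometric $\rho$ there is $(a,b,c)\in H$ with $\rho(a,X')<1$ and $\rho(b,c)<1$.}

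Apply $(C_4)$ to the set $\{((a,x),(b,c)):(a,b,c)\in H,\ x\in X'\}$. We obtain $(a_i,b_i,c_i)\in H$ and $x_i\in X'$ with $a_i\sim x_i$ and $b_i\sim c_i$. For every continuous real function $f$ we have $f(a_i)-f(x_i)\to0$. Since $X'$ is bounded by Lemma \ref{bdd}(1), so is $\{a_i\}$.

\medskip\noindent
\emph{Case} 2-2. \emph{For some $\rho$ there is no such triple.}

Put $Z=\{x:\rho(x,X')<1\}$ and $D=X\setminus Z$. Then $X=Z\oplus D$ and $D$ is discrete. Eventually $\rho(b_\alpha,c_\alpha)<1$, and hence $a_\alpha\in D$. By Lemma \ref{par}(2), eventually $b_\alpha,c_\alpha\in Z$.

For $a\in D$ let $S_a=\{b^\delta c^{-\delta}:(a,b,c)\in H\}$. Suppose that $e\notin\overline{S_a}$ for all $a\in D$. Apply Corollary \ref{box} with $g=e$ and with $U_{a^\eps}$ disjoint from $S_a$. It yields a neighborhood of $e$ that eventually omits $w_\alpha$, which is impossible. So $e\in\overline{S_a}$ for some $a\in D$. By $(C_2)$ there are $(a,b_i,c_i)\in H$ with $b_i\sim c_i$. Take $a_i=d_i=a$.
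\end{proof}

\begin{cor}\label{mu}
\begin{enumerate}
\item If $X'$ is compact and $n\le 4$, then $F_n(X)$ is Fr\'echet-Urysohn if and only if $X^n$ is.
\item Suppose that all closed bounded subsets of $X$ are compact, as is the case for paracompact $X$. For $n=3,4$, $F_n(X)$ is Fr\'echet-Urysohn if and only if $X^n$ is Fr\'echet-Urysohn and $X'$ is compact. For $n\ge5$, $F_n(X)$ is Fr\'echet-Urysohn if and only if $X^n$ is Fr\'echet-Urysohn and $X$ is compact or discrete.
\end{enumerate}
\end{cor}

\begin{proof}
Necessity follows from Fact \ref{std}(1), Theorem \ref{FU} and Lemmas \ref{Cn} and \ref{bdd}. For sufficiency we show that $(C_n)$ holds whenever $X'$ is compact and $X^n$ is Fr\'echet-Urysohn.

Take a net as in $(C_n)$. Pass to a subnet so that, for each $j$, either always $a_{\alpha,j}=b_{\alpha,j}$ or always $a_{\alpha,j}\ne b_{\alpha,j}$. By Lemma \ref{par}(2) and compactness, we may assume that the two nets in each pair of the second kind converge to a common point of $X'$. Restrict $E$ to the tuples whose pairs of the first kind lie on the diagonal. The Fr\'echet-Urysohn property of $X^n$, applied to the other coordinates, gives the required sequence.
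\end{proof}

\begin{rem}
The hypothesis on $X$ in Corollary \ref{mu}(2) cannot be dropped, since $F_n(\omega_1)$ is Fr\'echet-Urysohn for all $n$. Indeed, $\omega_1$ is pseudocompact. Given a net as in $(C_n)$, we may assume that all its coordinates converge in $\omega_1+1$, and then parallel coordinates have the same limit. Choose tuples inductively so that the coordinates with countable limits converge to those limits, while the other coordinates exceed all ordinals chosen earlier. The latter coordinates converge to a common countable ordinal. So $(C_n)$ holds.

The equivalence of the cases $n=3$ and $n=4$ in Theorem \ref{old1} can fail without metrizability. Under Martin's axiom, Tamano \cite{T} constructed a compact space $X$ such that $X^3$ is Fr\'echet-Urysohn and $X^4$ is not. By Corollary \ref{mu}, $F_3(X)$ is Fr\'echet-Urysohn and $F_4(X)$ is not. We do not know an example in ZFC.
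\end{rem}

\subsection*{Sequentiality}
From now on $X$ is metrizable. We begin with the sufficient conditions, for which we need a lemma on closed sets.

\begin{lem}\label{count}
Let $T$ be a $k_\omega$-space whose compact subsets are metrizable. Let $R\subseteq T$ be closed, and let $A_t$, $t\in I$, be closed sets disjoint from $R$. Suppose that $T$ is compact or $|I|<\bb$. Then there are closed sets $B_k$, $k\in\N$, disjoint from $R$, such that each $A_t$ is contained in some $B_k$.
\end{lem}

\begin{proof}
If $T$ is compact, let $B_k$ be the complement of the open $1/k$-neighborhood of $R$.

Now let $|I|<\bb$. Fix compact sets $T_1\subseteq T_2\subseteq\cdots$ that determine the topology of $T$, and a metric on each of them. For $f\in\N^\N$ put $O_0(f)=\emptyset$, and let $O_j(f)$ be the open $1/f(j)$-neighborhood in $T_j$ of the compact set $\overline{O_{j-1}(f)}\cup(R\cap T_j)$. The set $O(f)=\bigcup_jO_j(f)$ contains $R$. It is open, because $O(f)\cap T_i=\bigcup_{j\ge i}(O_j(f)\cap T_i)$ is open in $T_i$. Also $f\le h$ implies $O(h)\subseteq O(f)$.

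By compactness, for each $t$ we can choose $f_t(1),f_t(2),\dots$ successively so that $\overline{O_j(f_t)}\cap A_t=\emptyset$ for all $j$. Some $h\in\N^\N$ eventually dominates every $f_t$. Let $h_1,h_2,\dots$ list the functions that differ from $h$ in finitely many places. Each $f_t$ is everywhere at most some $h_k$, so $B_k=T\setminus O(h_k)$ is as required.
\end{proof}

\begin{prop}\label{suff}
Let $X$ be locally compact and metrizable, with $X'$ separable.
\begin{enumerate}
\item $F_5(X)$ is sequential.
\item If $X'$ is compact, or the weight of $X$ is less than $\bb$, then $F_7(X)$ is sequential.
\end{enumerate}
\end{prop}

\begin{proof}
Let $n=5$ in (1) and $n=7$ in (2). Let $A\subseteq F_n(X)$ be sequentially closed, and let $g\in F_n(X)\setminus A$. We show that $g\notin\overline A$.

Cover $X'\cup\supp g$ by countably many open sets with compact closures, using finitely many if $X'$ is compact. Let $Z$ be their union, which we may take to be nonempty, and let $D=X\setminus Z$. Then $X=Z\oplus D$ with $D$ discrete, and $g\in F(Z)$. The space $Z$ is locally compact and $\sigma$-compact, and it is compact if $X'$ is. By Fact \ref{std}, $F(Z)$ and $T=F_7(Z)^3$ are $k_\omega$-spaces with metrizable compact subsets. In particular they are sequential.

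\medskip\noindent
\emph{Step} 1. \emph{The words near $g$.}

Collapsing $Z$ to a point $z$ gives a continuous homomorphism $\pi$ of $F(X)$ onto the discrete group $F(D\oplus\{z\})$. So $\Phi=\{w\in F_n(X):\pi(w)=\pi(g)\}$ is a neighborhood of $g$ in $F_n(X)$, and $\Phi\subseteq N$. We claim that each $w\in\Phi\setminus F(Z)$ has reduced form
\begin{equation}\label{form}
w=ptvt^{-1}q,\qquad p,v,q\in F(Z),\quad t\in F(D)\setminus\{e\},\quad \ell(v)\ge2 .
\end{equation}
Indeed, apply $\pi$ letter by letter to the reduced form of $w$, and reduce the result to the power $\pi(g)$ of $z$. Every letter from $D\cup D^{-1}$ cancels against its inverse. The interval spanned by two such letters has even length. This length is at least $4$, since $w$ is reduced. Any two of these intervals are disjoint or nested. Two disjoint intervals, or three nested ones, would require $8$ letters. So there is either one interval, or there are two nested intervals of lengths $4$ and $6$. This proves \eqref{form}.

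\medskip\noindent
\emph{Step} 2. \emph{Some closed sets.}

The set $A\cap F(Z)$ is closed, and $F_1(Z)$ is closed and locally compact. So $g$ has a closed neighborhood $V$ in $F(Z)$ such that $V\cap A=\emptyset$ and $K=V\cap F_1(Z)$ is compact. For $t\in F(D)\setminus\{e\}$ put
\[
A_t=\{(p,v,q)\in T:ptvt^{-1}q\in A\},\qquad R=\{(p,e,q)\in T:pq\in V\}.
\]
Each $A_t$ is sequentially closed in $T$, and hence closed. The set $R$ is closed, and it is disjoint from every $A_t$.

\medskip\noindent
\emph{Step} 3. \emph{Proof of} (1).

The set $Q=(K\times\{e\})\cup(\{e\}\times K)$ is compact, and $(p,e,q)\in R$ for all $(p,q)\in Q$. So for each $t$ there is a neighborhood $U_t$ of $e$ in $F(Z)$ such that $(p,v,q)\notin A_t$ whenever $(p,q)\in Q$ and $v\in U_t$. Let $O$ be given by Corollary \ref{box}, and let $w\in O\cap\Phi$.

If $w\in F(Z)$, then $w\in V$, and so $w\notin A$. Otherwise $w$ has the form \eqref{form}, with $pq\in V$ and $v\in U_t$. Since $n=5$, we have $\ell(p)+\ell(q)\le1$. Thus $(p,q)\in Q$, and again $w\notin A$. Hence $g\notin\overline A$.

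\medskip\noindent
\emph{Step} 4. \emph{Proof of} (2).

Here $T$ is compact or $|F(D)|<\bb$. By Lemma \ref{count} there are closed sets $B_k\subseteq T\setminus R$ and integers $c(t)$ with $A_t\subseteq B_{c(t)}$. Let $Y=Z\oplus\{y_k:k\in\N\}$, where the $y_k$ are new isolated points. Then $F(Y)$ is sequential. Lemma \ref{theta} gives a continuous homomorphism $\theta:N\to F(Y)$ that is the identity on $F(Z)$ and satisfies $\theta(tvt^{-1})=y_{c(t)}vy_{c(t)}^{-1}$ for $v\in F(Z)$ and $t\ne e$. Put
\[
B=\bigl(F(Z)\setminus\operatorname{int}_{F(Z)}V\bigr)\cup
\{py_kvy_k^{-1}q:k\in\N,\ (p,v,q)\in B_k\}.
\]
By \eqref{form}, $\theta(A\cap\Phi)\subseteq B$. An element $py_kvy_k^{-1}q$ of the second set lies in $F(Z)$ only if $v=e$. In that case it equals $pq$, which is not in $V$ because $B_k\cap R=\emptyset$. So $\theta(g)=g\notin B$.

It remains to show that $B$ is sequentially closed in $F(Y)$. The first set in the definition of $B$ is closed. So it suffices to consider a convergent sequence $p_iy_{k_i}v_iy_{k_i}^{-1}q_i$ with $(p_i,v_i,q_i)\in B_{k_i}$ and $v_i\ne e$. No cancellation occurs between these five factors. By Fact \ref{std}(2), all their letters lie in a compact subset of $Y$. Along a subsequence, therefore, $k_i$ is a constant $k$ and $(p_i,v_i,q_i)$ converges to some $(p,v,q)\in B_k$. The limit of the sequence is $py_kvy_k^{-1}q\in B$.

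Thus $B$ is closed, and $\Phi\setminus\theta^{-1}(B)$ is a neighborhood of $g$ in $F_7(X)$ that misses $A$.
\end{proof}

We turn to the necessary conditions. Let $X$ be non-discrete, and let $\{d_\alpha\}$ be a closed discrete set of distinct points. Fix a sequence $x_m\to x$ with all $x_m\ne x$. We call the family
\[
u_{\alpha,m}=d_\alpha x_mx^{-1}d_\alpha^{-1}
\]
a \emph{fan of length $4$} over $\{d_\alpha\}$. If all $d_\alpha$ lie in $X'$, choose points $y_{\alpha,m}$ outside $\{d_\beta\}_\beta$ with $y_{\alpha,m}\to d_\alpha$. We call the family $u_{\alpha,m}=d_\alpha y_{\alpha,m}^{-1}$ a \emph{fan of length $2$}.

In both cases $u_{\alpha,m}$ is reduced, begins with $d_\alpha$, and tends to $e$ as $m\to\infty$. There is no cancellation in $u_{\alpha,m}u_{\beta,l}$ for $\alpha\ne\beta$. We also fix a discrete family of open sets $P(d_\alpha)\ni d_\alpha$. A compact set meets only finitely many of them.

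Parts (1) and (2) of the next proposition are essentially in \cite{Y05,LLL}, and we include them because the proof is the same. The combinatorics is that of products of sequential fans \cite{G,GT}. The passage to $k_R$-spaces follows \cite{B,LLL}.

\begin{prop}\label{nec}
Let $X$ be metrizable and let $F_n(X)$ be a $k_R$-space.
\begin{enumerate}
\item If $n\ge3$, then $X$ is locally compact or $X'$ is compact. If $n\ge5$, then $X$ is locally compact.
\item If $n\ge4$, then $X'$ is separable. If $n\ge8$, then $X$ is separable or discrete.
\item If $n\ge6$, then $X'$ is compact or the weight of $X$ is less than $\bb$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $g$ is in the closure of a family $\{g_i\}\subseteq F_n(X)\setminus\{g\}$. Suppose also that there are open sets $P_i,Q_i\subseteq X$, both meeting $\supp g_i$, such that each compact subset of $X$ meets both $P_i$ and $Q_i$ for only finitely many $i$. The set
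\[
O_i=\{w\in F_n(X)\setminus\{g\}:\supp w\text{ meets both }P_i\text{ and }Q_i\}
\]
is an open neighborhood of $g_i$. By Fact \ref{std}(2), each compact subset of $F_n(X)$ meets only finitely many $O_i$. Choose continuous functions $\varphi_i:F_n(X)\to[0,1]$ with $\varphi_i(g_i)=1$ and $\varphi_i=0$ outside $O_i$. Then $\sum_i\varphi_i$ is continuous on compact sets, vanishes at $g$, and is at least $1$ at each $g_i$. This contradicts the $k_R$-property. We construct such a family whenever one of the conclusions fails.

(1) Suppose that $X$ is not locally compact at $p$. For each $k$ choose a closed discrete set of distinct points $p_{k,m}$, $m\in\N$, within distance $1/k$ of $p$. Take a fan $u_{k,m}$ over an infinite closed discrete set $\{d_k\}$, of length $2$ if $X'$ is not compact and of length $4$ otherwise. The words $g_{k,m}=p_{k,m}u_{k,m}$ have length $3$ or $5$, respectively. They have $p$ in their closure, as one sees by taking first $k$ and then $m$ large. Use $P(d_k)$, and the $m$-th member of a discrete family of open neighborhoods of the points $p_{k,m}$, $m\in\N$.

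(2) If $X'$ is not separable, take a fan of length $2$ over a closed discrete set $\{d_\alpha:\alpha<\omega_1\}\subseteq X'$. If $X$ is neither separable nor discrete, take a fan of length $4$ over such a set in $X$. Choose injections $h_\beta:\beta\to\N$, and put
\[
g_{\alpha,\beta}=u_{\alpha,h_\beta(\alpha)}\,u_{\beta,h_\beta(\alpha)}\qquad(\alpha<\beta<\omega_1).
\]
These words have length $4$ or $8$, respectively. Let $U$ be a neighborhood of $e$. There are $k\in\N$ and an uncountable set $J\subseteq\omega_1$ such that $u_{\alpha,m}\in U$ for all $\alpha\in J$ and $m\ge k$. Take $\beta\in J$ with $J\cap\beta$ infinite, and then $\alpha\in J\cap\beta$ with $h_\beta(\alpha)\ge k$. Then $g_{\alpha,\beta}\in U^2$. So $e$ is in the closure of the family. Use $P(d_\alpha)$ and $P(d_\beta)$.

(3) Suppose that $X'$ is not compact and the weight of $X$ is at least $\bb$. Some countable union of closed discrete sets is dense in $X$, and $\bb$ has uncountable cofinality. So there are disjoint closed discrete sets $\{d_\alpha:\alpha<\bb\}\subseteq X$ and $\{c_k:k\in\N\}\subseteq X'$. Take a fan $u_{\alpha,m}$ of length $4$ over the first set, and a fan $v_{k,m}$ of length $2$ over the second. Let $\{f_\alpha:\alpha<\bb\}\subseteq\N^\N$ be unbounded, and put
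\[
g_{\alpha,k}=u_{\alpha,k}\,v_{k,f_\alpha(k)} .
\]
These words have length $6$. Given a neighborhood $U$ of $e$, choose $h\in\N^\N$ with $v_{k,m}\in U$ for $m\ge h(k)$. For some $\alpha$ we have $f_\alpha(k)\ge h(k)$ for infinitely many $k$. For large such $k$ we have $g_{\alpha,k}\in U^2$. So $e$ is in the closure of the family. Use $P(d_\alpha)$ and $P(c_k)$.
\end{proof}

\begin{thm}\label{seq}
For a metrizable space $X$ and $n\in\N$, the following are equivalent:
\begin{enumerate}[label={\upshape(\roman*)}]
\item $F_n(X)$ is sequential;
\item $F_n(X)$ is a $k$-space;
\item $F_n(X)$ is a $k_R$-space;
\item $i_n$ is a quotient map;
\item $X$ satisfies the condition listed for $n$ below.
\end{enumerate}
\begin{center}\upshape
\begin{tabular}{l|p{0.74\textwidth}}
$n\le2$ & no condition\\
$n=3$ & $X'$ is compact, or $X$ is locally compact\\
$n=4$ & $X'$ is compact, or $X$ is locally compact and $X'$ is separable\\
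$n=5$ & $X$ is locally compact and $X'$ is separable\\
$n=6,7$ & $X$ is locally compact, and either $X'$ is compact, or $X'$ is separable and the weight of $X$ is less than $\bb$\\
$n\ge8$ & $X$ is discrete, or locally compact and separable
\end{tabular}
\end{center}
\end{thm}

\begin{proof}
We noted after Fact \ref{std} that (i) and (ii) are equivalent, and (ii) implies (iii). Proposition \ref{nec} shows that (iii) implies (v).

Assume (v). Closed subspaces of $k$-spaces are $k$-spaces. So (ii) follows from Theorem \ref{old1}(1) for $n\le2$, from Theorem \ref{old2} for $n=3$ and $n\ge8$, and from Proposition \ref{suff} for $n=5,6,7$. For $n=4$ use Corollary \ref{mu}(1) if $X'$ is compact, and Proposition \ref{suff}(1) otherwise.

Finally, (iv) implies (i) because $\widetilde X^n$ is metrizable. By Fact \ref{std}(2), each convergent sequence in $F_n(X)$ has a subsequence that is the image under $i_n$ of a convergent sequence. So a set with closed preimage is sequentially closed, and (i) implies (iv).
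\end{proof}

\subsection*{Sequential order}
For a subset $A$ of a space $Y$, put $A^{(0)}=A$, and let $A^{(k+1)}$ be the set of limits of sequences in $A^{(k)}$. Let $\so(Y)$ be the least $k$ such that $A^{(k+1)}=A^{(k)}$ for all $A\subseteq Y$, if there is one. We do not require $Y$ to be sequential. A sequential space is Fr\'echet-Urysohn exactly when $\so(Y)\le1$.

If the metrizable space $X$ is compact or discrete, then $F_n(X)$ is metrizable. In the remaining cases, put $r=4$ if $X'$ is compact and $r=2$ otherwise.

\begin{lem}\label{diag}
Let $w_i\to g$ in $F(X)$. For each $i$, let $w_{i,j}\to w_i$ as $j\to\infty$, with $\ell(w_{i,j})<\ell(w_i)+r$ for all $j$. Then some sequence of elements $w_{i,j}$ converges to $g$.
\end{lem}

\begin{proof}
Write all words in reduced form. By Fact \ref{std}(2) we may assume that the $w_i$ have the same length and signs, and that each of their letters converges. By Lemma \ref{pat}, a subnet of $(w_{i,j})_j$ follows a pattern towards $w_i$. If $r=2$, this pattern has no pair. If $r=4$, it has at most one pair. The positions of such a pair are adjacent, so they carry distinct points of $X$.

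By Lemma \ref{par}(2) we can choose $j(i)$ so that the free letters of $w_{i,j(i)}$ are within $1/i$ of the letters of $w_i$, and its paired letters, if any, are within $1/i$ of each other and of $X'$. Pass to a subsequence along which the pattern is constant. If there is a pair, then $X'$ is compact, and we may assume that the paired letters converge to a common point. Then $w_{i,j(i)}\to g$ by the continuity of multiplication.
\end{proof}

\begin{thm}\label{order}
Let $X$ be a metrizable space that is neither compact nor discrete. For every $n\in\N$,
\[
\so(F_n(X))=
\begin{cases}
\lceil n/4\rceil&\text{if $X'$ is compact},\\
\lceil n/2\rceil&\text{otherwise}.
\end{cases}
\]
\end{thm}

\begin{proof}
Let $A\subseteq F_n(X)$. We prove the following statement by induction on $k\ge0$.
\begin{itemize}[leftmargin=3em]
\item[$(*_k)$] If $w_i\in A^{(k)}$ and $w_i\to g\notin A^{(k)}$, then eventually $\ell(w_i)\le n-rk$.
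\end{itemize}
The statement $(*_0)$ is clear. Suppose that $(*_{k-1})$ holds and $(*_k)$ fails. Since $g\notin A^{(k)}$, only finitely many $w_i$ lie in $A^{(k-1)}$. So we may assume that $w_i\notin A^{(k-1)}$ and $\ell(w_i)>n-rk$ for all $i$. Each $w_i$ is the limit of a sequence $w_{i,j}\in A^{(k-1)}$. By $(*_{k-1})$ we may assume that
\[
\ell(w_{i,j})\le n-r(k-1)<\ell(w_i)+r .
\]
Lemma \ref{diag} gives $g\in A^{(k)}$, a contradiction.

For $k=\lceil n/r\rceil$, a sequence as in $(*_k)$ would be eventually equal to $e$, and then its limit would lie in $A^{(k)}$. So there is no such sequence, and $\so(F_n(X))\le\lceil n/r\rceil$.

For the reverse inequality put $k=\lceil n/r\rceil-1$, so that $1+rk\le n$. Take a sequence $x_m\to x$ with all $x_m\ne x$, and a fan $u_{i,m}$ of length $r$ over a closed discrete set $\{d_i:i\in\N\}$. Put $A_{-1}=\{x\}$ and, for $0\le j\le k$,
\[
A_j=\{x_{m_0}u_{m_0,m_1}u_{m_1,m_2}\cdots u_{m_{j-1},m_j}:m_0<m_1<\dots<m_j\}.
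\]
These words are reduced, have length $1+rj$, and contain the letters $d_{m_0},\dots,d_{m_{j-1}}$. By Fact \ref{std}(2), a convergent sequence in $A_j$ has a subsequence along which $m_0,\dots,m_{j-1}$ are constant and $m_j$ is either constant or tends to infinity. It follows that $A_j^{(1)}=A_j\cup A_{j-1}$. Hence $A_k^{(s)}=A_k\cup\dots\cup A_{k-s}$ for $s\le k+1$, and $x\in A_k^{(k+1)}\setminus A_k^{(k)}$.
\end{proof}

Theorem \ref{seq} gives the following answers to Question \ref{q}. Here $D(\kappa)$ is the discrete space of cardinality $\kappa$.

\begin{cor}
\begin{enumerate}
\item For metrizable $X$ and every $n$, $F_n(X)$ is a $k$-space whenever it is a $k_R$-space.
\item Let $X=[0,1]\oplus D(\kappa)$ with $\kappa$ uncountable. Then $F_n(X)$ is sequential for all $n\le7$, but $F_8(X)$ is not a $k_R$-space.
\item Let $X=\mathbb R\oplus D(\kappa)$. Then $F_5(X)$ is sequential, and each of $F_6(X)$ and $F_7(X)$ is sequential if and only if $\kappa<\bb$. In particular, whether $F_6(\mathbb R\oplus D(\omega_1))$ is a $k$-space is independent of {\upshape ZFC}.
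\end{enumerate}
\end{cor}

\begin{thebibliography}{99}

\bibitem{AOP} A.~V.~Arhangel'ski\u\i, O.~G.~Okunev and V.~G.~Pestov, \textit{Free topological groups over metrizable spaces}, Topology Appl. \textbf{33} (1989) 63--76.

\bibitem{AT} A.~V.~Arhangel'ski\u\i\ and M.~Tkachenko, \textit{Topological Groups and Related Structures}, Atlantis Press and World Scientific, Paris, 2008.

\bibitem{B} T.~Banakh, \textit{Fans and their applications in general topology, functional analysis and topological algebra}, arXiv:1602.04857.

\bibitem{E} R.~Engelking, \textit{General Topology}, Heldermann, Berlin, 1989.

\bibitem{G} G.~Gruenhage, \textit{$k$-spaces and products of closed images of metric spaces}, Proc. Amer. Math. Soc. \textbf{80} (1980) 478--482.

\bibitem{GT} G.~Gruenhage and Y.~Tanaka, \textit{Products of $k$-spaces and spaces of countable tightness}, Trans. Amer. Math. Soc. \textbf{273} (1982) 299--308.

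\bibitem{LLL} F.~Lin, S.~Lin and C.~Liu, \textit{The $k_R$-property on free topological groups}, arXiv:1610.02523.

\bibitem{LL} C.~Liu and F.~Lin, \textit{An affirmative answer to Yamada's Conjecture}, arXiv:1807.00695.

\bibitem{PY} V.~Pestov and K.~Yamada, \textit{Free topological groups on metrizable spaces and inductive limits}, Topology Appl. \textbf{98} (1999) 291--301.

\bibitem{T} K.~Tamano, \textit{Products of compact Fr\'echet spaces}, Proc. Japan Acad. Ser. A Math. Sci. \textbf{62} (1986) 304--307.

\bibitem{Y98} K.~Yamada, \textit{Metrizable subspaces of free topological groups on metrizable spaces}, Topology Proc. \textbf{23} (1998) 379--409.

\bibitem{Y02} K.~Yamada, \textit{Fr\'echet-Urysohn spaces in free topological groups}, Proc. Amer. Math. Soc. \textbf{130} (2002) 2461--2469.

\bibitem{Y05} K.~Yamada, \textit{The natural mappings $i_n$ and $k$-subspaces of free topological groups on metrizable spaces}, Topology Appl. \textbf{146--147} (2005) 239--251.

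\bibitem{Y16} K.~Yamada, \textit{Fr\'echet-Urysohn subspaces of free topological groups}, Topology Appl. \textbf{210} (2016) 81--89.

\bibitem{Y18} K.~Yamada, \textit{Characterization of a metrizable space $X$ such that $F_4(X)$ is Fr\'echet-Urysohn}, arXiv:1807.02260.

\end{thebibliography}
\end{document}
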